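\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\fm{\mathfrak m}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gl{\lambda}
\newcommand\gG{\Gamma}
\newcommand\tpi{\frac1{2\pi\ii}}

\begin{document}
\title[The stable supremum process area]{The supremum process area of a stable process and moments of Gamma type}
\author{Claude}
\date{Autonomous unpublished manuscript}

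\begin{abstract}
We determine the law of the area under the supremum process of an arbitrary strictly stable L\'evy process. Its Laplace transform is an explicit convergent series, and it has an analytic density, whose asymptotics we find. Janson showed that the area has moments of Gamma type for Brownian motion. We prove that, for a stable process that is not monotone, this holds if and only if there are no positive jumps.
\end{abstract}

\maketitle

\section{Introduction}

Let $X(t)$, $t\ge0$, be a real L\'evy process started at 0, and put
\[
S(t):=\sup_{0\le u\le t}X(u),\qquad \cA(t):=\int_0^tS(u)\dd u,\qquad \cA:=\cA(1).
\]
In the terminology of Janson \cite{J}, a positive random variable $Y$ has \emph{moments of Gamma type} if, on some interval,
\[
\E Y^z=CD^z\prod_j\gG(a_jz+b_j)\Big/\prod_k\gG(a_k'z+b_k'),
\]
with finite products and real parameters. For standard Brownian motion, Janson and Petersson \cite{JP} computed the integer moments of $\cA$, and Janson \cite[Theorem 1.6]{J} proved that
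\begin{equation}\label{janson}
\E\cA^z=\frac{\gG(z+1)\,\gG(z+2/3)}{\gG(2/3)\,\gG(3z/2+1)}\Bigl(\frac3{\sqrt8}\Bigr)^z,\qquad \Re z>-1.
\end{equation}
We find the law of $\cA$ for every strictly stable process, and decide exactly when there is a formula like \eqref{janson}.

Monotone processes are trivial. If $X$ is strictly $\ga$-stable and decreasing, then $\cA=0$. If it is increasing, then $\cA$ is distributed as $(1+\ga)^{-1/\ga}X(1)$, which has moments of Gamma type \cite[Example 3.10]{J}. Up to scale, the remaining strictly stable processes are given by
\begin{equation}\label{stable}
\E e^{\ii\xi X(1)}=\exp\bigl(-|\xi|^\ga e^{\ii\pi\ga(1/2-\rho)\operatorname{sgn}\xi}\bigr),
\end{equation}
with $0<\ga\le2$, $0<\rho<1$ and $1-1/\ga\le\rho\le1/\ga$. Except in Theorem~\ref{Tlevy}, $X$ is such a process. We write
\[
a:=1/\ga,\qquad b:=1+a,\qquad \gb:=\ga\rho,\qquad \nu:=\min(1,\ga).
\]
If $X$ has no positive jumps, then $\gb=1$; otherwise $\gb<\nu$.

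Say that a function $F$ is of \emph{Stirling type} if it continues analytically to some region $\{|z|>r,\ |\arg z-\pi/2|<\eps\}$ and satisfies there
\begin{equation}\label{stirling}
F(z)\sim Cz^{\delta+\gamma'z}e^{Bz},\qquad z\to\infty,
\end{equation}
with complex $C\ne0$ and $B$, and \emph{real} $\delta$ and $\gamma'$. By Stirling's formula, moments of Gamma type are of Stirling type.

\begin{theorem}\label{Tmain}
$\cA$ has moments of Gamma type if and only if $X$ has no positive jumps. In that case
\begin{equation}\label{specneg}
\E\cA^z=\frac{\gG(z+1)\,\gG(z+1/b)}{\gG(1/b)\,\gG(bz+1)}\,b^z,\qquad\Re z>-1.
\end{equation}
If $X$ has positive jumps, then $\E\cA^z$ is not even of Stirling type.
\end{theorem}

For $\ga=2$, $X/\sqrt2$ is a standard Brownian motion, and \eqref{specneg} is \eqref{janson}.

\begin{remark}
The case without positive jumps is essentially known. There $S$ is the inverse of an $a$-stable subordinator $\sigma$, so $\cA=\int_0^\infty(1-\sigma(x))_+\dd x$. This is one of the functionals whose Mellin transforms Letemplier and Simon \cite{LS} expressed by Barnes' double Gamma function $G$. That reduction fails when there are positive jumps, and I know of no earlier determination of the law of $\cA$ in that case.

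The supremum $S(1)$ itself is well understood. Kuznetsov \cite{K} expressed $\E S(1)^z$ by $G$, and his formula is of Gamma type for a dense set of parameters (the classes of Doney \cite{D}). The formulas in \cite{K,LS} are products of exponentials, Gamma factors and quotients $G(Az+B_1;\tau)/G(Az+B_2;\tau)$ with real parameters. Such quotients are of Stirling type, by the asymptotic expansion of $G$ \cite{BK}. Hence Theorem~\ref{Tmain} excludes these formulas too.
\end{remark}

The law can nevertheless be computed. Let $\int_{(c)}$ denote integration upwards along the vertical line with real part $c$, and define, for $0<c<\nu$,
\begin{equation}\label{k}
k(y):=\exp\Bigl(\tpi\int_{(c)}\ell(v)y^v\dd v\Bigr),\qquad
\ell(v):=\frac{\pi\sin\pi\rho v}{v\sin\pi v\,\sin\pi av}.
\end{equation}
This is the reciprocal of the Wiener--Hopf factor of $X$; see Section~\ref{SWH}. Let
\[
K(v):=\int_0^\infty\bigl(k(y)-1-y^\gb\bigr)y^{-v-1}\dd y,\qquad 0<\Re v<\gb,
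\]
and let $\fm$ be the finite complex measure given by
\[
\int\phi(v)\,\fm(\mathrm dv):=\phi(\gb)+\tpi\int_{(\gb/2)}\phi(v)K(v)\dd v .
\]
Without positive jumps, $k(y)=1+y$ and $\fm$ is a unit mass at 1. Finally, put
\[
\psi(s):=\E e^{-s\cA},\qquad N(z):=\gG(-z)\E\cA^z.
\]

\begin{theorem}\label{Tlaw}
{\upshape(i)} For all $s>0$, with $w_j:=v_1+\dots+v_j$,
\begin{equation}\label{series}
\psi(s)=1+\sum_{n=1}^\infty(-1)^n\int\!\cdots\!\int s^{w_n}\prod_{j=1}^n\frac{\gG(1+bw_j-av_j)}{\gG(1+bw_j)}\,\fm(\mathrm dv_j).
\end{equation}
The series and each of its integrals converge absolutely.

{\upshape(ii)} For real $z$, $\E\cA^z<\infty$ if and only if $-\gb<z<\ga$ when $X$ has positive jumps, and $z>-1$ otherwise. For $0<\Re z<\gb/2$,
\begin{equation}\label{mom}
N(z)\,\gG(1+bz)+\int N(z-v)\,\gG(1+bz-av)\,\fm(\mathrm dv)=0 .
\end{equation}
\end{theorem}

For Brownian motion, \eqref{series} is the power series in \cite{JP}, and \eqref{mom} is the two-term recursion satisfied by \eqref{janson}.

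\begin{theorem}\label{Tdens}
$\cA$ has a density $f$, which extends analytically to the sector $|\arg x|<\frac\pi2(1+a-2\rho)$. For every $\kappa$ with $0<\kappa<\min(\gb,1/b)$,
\begin{equation}\label{f0}
f(x)=\frac{x^{\gb-1}}{\gG(\gb)\gG(1-\rho)}+O(x^{\gb+\kappa-1}),\qquad x\searrow0.
\end{equation}
If $X$ has positive jumps, then
\begin{equation}\label{foo}
f(x)\sim\frac{\gG(1+\ga)\sin\pi\gb}{\pi(1+\ga)}\,x^{-1-\ga},\qquad x\to\infty.
\end{equation}
\end{theorem}

The density of $S(1)$ has the same leading term at 0, and $1+\ga$ times the leading term at infinity \cite{DS,K}.

For almost every $\ga$, \eqref{series} can be replaced by a series of powers, as Hubalek and Kuznetsov \cite{HK} did for $S(1)$. For irrational $\ga$, let $\Lambda:=\{m+n\ga:m,n\in\mathbb Z_{\ge0}\}$ and
\begin{equation}\label{cv}
c_{m+n\ga}:=\prod_{j=1}^m\frac{\sin\pi(\rho+a-ja)}{\sin\pi ja}\prod_{j=1}^n\frac{\sin\pi(\gb+\ga-j\ga)}{\sin\pi j\ga}.
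\end{equation}
Define $d_w$, $w\in\Lambda$, by $d_0:=1$ and the triangular system
\begin{equation}\label{dw}
\sum_{v,w\in\Lambda:\ v+w=z}c_vd_w\,\gG(1+v+bw)=0,\qquad z\in\Lambda\setminus\{0\}.
\end{equation}

\begin{theorem}\label{Tpower}
Suppose that $|\sin\pi j\ga|$ and $|\sin\pi ja|$ are at least $e^{-Cj}$ for some $C$ and all $j\ge1$. Then $\psi(s)=\sum_{w\in\Lambda}d_ws^w$ for all $s>0$. If $\ga<1$, then
\[
f(x)=\sum_{w\in\Lambda}\frac{d_w}{\gG(-w)}\,x^{-w-1},\qquad x>0.
\]
Both series converge absolutely. If $\ga>1$, the second series is an asymptotic expansion of $f(x)$ as $x\to\infty$.
\end{theorem}

Everything is derived from an identity valid for all L\'evy processes, proved in Section~\ref{Sbasic}. Section~\ref{SWH} describes $k$. Sections \ref{Slap}--\ref{Smom} treat the Laplace transform, the density and the moments. The negative part of Theorem~\ref{Tmain} is proved in Section~\ref{Spos}, and Section~\ref{Sfurther} contains two further remarks. The appendix lists the classical formulas that we use.

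\section{An identity for L\'evy processes}\label{Sbasic}

Let $T$ be exponential with rate $\gl>0$ and independent of $X$, and put $\varphi_\gl(z):=\E e^{-zS(T)}$.

\begin{theorem}\label{Tlevy}
For every L\'evy process and all $s\ge0$, $\gl>0$,
\[
\int_0^\infty\gl e^{-\gl t}\,\frac{\E e^{-s\cA(t)}}{\varphi_\gl(st)}\dd t=1 .
\]
\end{theorem}

\begin{proof}
We discretize time and split at the first ladder epoch. Fix $\Delta>0$ and let
\[
M_n:=\max_{0\le j\le n}X(j\Delta),\qquad A_n:=\Delta\sum_{j<n}M_j,\qquad \phi_n:=\E e^{-sA_n}.
\]
Let $\tau:=\inf\{n:X(n\Delta)>0\}$, $Z:=X(\tau\Delta)$, $r:=e^{-\gl\Delta}$ and $\chi(z):=\E[r^\tau e^{-zZ};\tau<\infty]$. If $\tau>n$, then $A_n=0$. If $\tau=j\le n$, then $A_n=(n-j)\Delta Z+A'_{n-j}$, where $A'$ is a copy of $A$ independent of $(\tau,Z)$. Hence
\begin{equation}\label{disc}
\sum_{n\ge0}r^n\phi_n=\frac{1-\chi(0)}{1-r}+\sum_{n\ge0}r^n\phi_n\,\chi(sn\Delta).
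\end{equation}
The variable $n_T:=\lfloor T/\Delta\rfloor$ is geometric, with $\P(n_T\ge n)=r^n$. By lack of memory, $\varphi^\Delta(z):=\E e^{-zM_{n_T}}$ satisfies $\varphi^\Delta=1-\chi(0)+\chi\varphi^\Delta$. Thus $1/\varphi^\Delta=(1-\chi)/(1-\chi(0))$, and \eqref{disc} says that
\[
\E\bigl[\phi_{n_T}/\varphi^\Delta(s\Delta n_T)\bigr]=1.
\]
Let $\Delta\to0$. Then $M_{\lfloor t/\Delta\rfloor}\to S(t)$ at every continuity point of the path, so $A_{\lfloor t/\Delta\rfloor}\to\cA(t)$, and $\varphi^\Delta\to\varphi_\gl$ locally uniformly. Since $1/\varphi^\Delta$ is positive, increasing and concave,
\[
1/\varphi^\Delta(z)\le(1+z)/\varphi^\Delta(1)\le(1+z)/\varphi_\gl(1).
\]
The result follows by dominated convergence.
\end{proof}

From now on $X$ satisfies \eqref{stable}. By scaling, $\cA(t)$ has the law of $t^b\cA$, and $\varphi_\gl(z)=\varphi_1(z\gl^{-a})$. We check below that $\varphi_1=1/k$. Hence
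\begin{equation}\label{basic}
\int_0^\infty e^{-\gl t}\,k(st\gl^{-a})\,\psi(st^b)\dd t=\frac1\gl,\qquad s,\gl>0.
\end{equation}

\section{Poles and zeros of the Wiener--Hopf factor}\label{SWH}

We use Spitzer's formula \cite[Theorem 45.2]{S} and Zolotarev's formula \cite[Theorem 2.6.3]{Z}:
\begin{align*}
-\log\varphi_1(y)&=\int_0^\infty e^{-t}\E\bigl(1-e^{-yX(t)_+}\bigr)\frac{\mathrm dt}t,\\
\E X(1)_+^v&=\frac{\sin\pi\rho v}{\sin\pi v}\cdot\frac{\gG(1-av)}{\gG(1-v)},\qquad0<\Re v<\ga.
\end{align*}
For $0<\Re v<\nu$ they give
\[
-\int_0^\infty\log\varphi_1(y)\,y^{-v-1}\dd y=\frac{\gG(1-v)}v\,\gG(av)\E X(1)_+^v=\ell(v).
\]
Mellin inversion yields $\varphi_1=1/k$. If $\gb=1$, then $k(y)=1+y$ by \eqref{Alog}.

Arguments of $k$, and later of $\psi$ and $f$, lie on the Riemann surface $\cR$ of the logarithm. Put
\[
\theta_0:=\pi(1+a-\rho),\qquad\theta_1:=\pi(1+a+\rho),\qquad\omega:=e^{\ii\theta_1},\qquad P(\zeta):=k(e^\zeta).
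\]
The integral in \eqref{k} converges for $|\arg y|<\theta_0$, so $k$ is analytic and nonzero there. Parts (i) and (ii) of the next lemma can be read off from the double Gamma and double sine formulas for $k$ in \cite{K,KK}; we include a short proof.

\begin{lemma}\label{Lk}
Suppose that $\gb<1$.
\begin{enumerate}
\item[(i)] $k$ is meromorphic on $\cR$, and $k(y)=y^\gb k(1/y)$. For every $c<\nu$, $k(y)=1+O(|y|^c)$ as $y\to0$ with $\arg y$ bounded.
\item[(ii)] The only zeros of $k$ with $|\arg y|<\theta_1$ are simple zeros at $e^{\pm\ii\theta_0}$. The only pole with $-\theta_1<\arg y<\theta_1+\pi$ is a simple pole at $\omega$.
\item[(iii)] $P''(\pm\ii\theta_0)/P'(\pm\ii\theta_0)=\gb\mp2\ii\eta$, where
\[
\eta:=\int_0^\infty\frac{\sinh\pi(1-\rho)t\,\sinh\pi(a-\rho)t}{\sinh\pi t\,\sinh\pi at}\dd t>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\rho<a$, $a>1/2$ and $\theta_0>\pi$.

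(i): The function $\ell$ is even, and $\ell(v)\sim\gb v^{-2}$ at 0. Moving the line in \eqref{k} from $c$ to $-c$ gives $k(y)=y^\gb k(1/y)$. From \eqref{k} and \eqref{Alog} we obtain, for $y>0$,
\begin{align}
(1+e^{-\ii\pi\gb}y^\ga)\,k(e^{\ii\pi}y)&=(1+e^{\ii\pi\gb}y^\ga)\,k(e^{-\ii\pi}y),\label{fe1}\\
(1+e^{-\ii\pi\rho}y)\,k(e^{\ii\pi a}y)&=(1+e^{\ii\pi\rho}y)\,k(e^{-\ii\pi a}y).\label{fe2}
\end{align}
The first of these can be written
\begin{equation}\label{fe3}
k(y)=k(e^{-2\pi\ii}y)\,\frac{1-(e^{-\ii\theta_0}y)^\ga}{1-(e^{-\ii\theta_1}y)^\ga},
\end{equation}
which continues $k$ to $\cR$. The estimate at 0 holds in closed subsectors of $|\arg y|<\theta_0$ by \eqref{k}, and \eqref{fe3} propagates it.

(ii): For $\theta_0\le\arg y\le\theta_1$, the first factor in \eqref{fe3} is analytic and nonzero. The fraction has just the zero $e^{\ii\theta_0}$ and the pole $\omega$ there, since $\theta_1-\theta_0=2\pi\rho<2\pi a$. Negative arguments follow by conjugation. For $\theta_1<\arg y<\theta_1+\pi$ both factors are analytic, since $2\pi a>\pi$.

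(iii): Differentiate $\log P$ using \eqref{k}, and move the line to the imaginary axis. For $0<\theta<\theta_0$ this gives
\[
\frac{P'(\ii\theta)}{P(\ii\theta)}=\frac\gb2+\ii\int_0^\infty\frac{\sinh\pi\rho t\,\sinh\theta t}{\sinh\pi t\,\sinh\pi at}\dd t .
\]
Subtract $1/(\ii\theta-\ii\theta_0)=\ii\int_0^\infty e^{-(\theta_0-\theta)t}\dd t$ and let $\theta\nearrow\theta_0$. The left side tends to $P''(\ii\theta_0)/2P'(\ii\theta_0)$. By dominated convergence and the identity
\[
\sinh A\sinh B-\sinh C\sinh(A+B-C)=\sinh(A-C)\sinh(B-C),
\]
the right side tends to $\gb/2-\ii\eta$. Conjugation gives the other sign.
\end{proof}

The following consequences of the lemma hold trivially also for $\gb=1$:
\begin{align}
k(y)-1-y^\gb&=O\bigl(\min(1,|y|^\gb)\bigr),&&|\arg y|\le\theta<\theta_1,\label{kup}\\
|k(y)|&\asymp(1+|y|)^\gb,&&|\arg y|\le\theta<\theta_0.\label{klow}
\end{align}
By \eqref{kup} we may rotate the path in the integral defining $K$. Thus $K(v)=O(e^{-\theta|\Im v|})$ on $\Re v=\gb/2$ for every $\theta<\theta_1$, and Mellin inversion gives
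\begin{equation}\label{km}
k(y)=1+\int y^v\,\fm(\mathrm dv),\qquad|\arg y|<\theta_1.
\end{equation}

\section{The Laplace transform}\label{Slap}

Let $\Theta:=\theta_0-\pi a/2=\frac\pi2+\frac\pi2(1+a-2\rho)$, which exceeds $\pi/2$. Fix $\vartheta\in(\pi/2,\Theta)$ and let $\cS:=\{s\in\cR:|\arg s|\le\vartheta\}$. Choose $\eps\in(0,\pi/2)$ with $\pi/2+\eps<\vartheta$ and $\vartheta+a(\pi/2+\eps)<\theta_0$. Let $\cC$ be the boundary of $\{|\gl|>1,\ |\arg\gl|<\pi/2+\eps\}$, oriented upwards. Constants $C$ may change from line to line.

Since $\int_0^\infty e^{-\gl u}\E e^{-zS(u)}\dd u=1/(\gl k(z\gl^{-a}))$, \eqref{Ainv} yields
\begin{equation}\label{psi0}
\psi_0(z):=\E e^{-zS(1)}=\tpi\int_\cC\frac{e^\gl\dd\gl}{\gl\,k(z\gl^{-a})}.
\end{equation}
We turn \eqref{basic} into a family of Volterra equations by freezing the argument of $k$.

\begin{lemma}\label{Lvolt}
For $s>0$ and $z\ge0$,
\begin{equation}\label{volt}
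\psi(s)=\psi_0(z)+\int_0^1R_z(s,t)\,\psi(st^b)\dd t,
\end{equation}
where
\[
R_z(s,t):=\frac1{2\pi\ii(1-t)}\int_\cC e^\gl\Bigl(1-\frac{k(st(1-t)^a\gl^{-a})}{k(z(1-t)^a\gl^{-a})}\Bigr)\dd\gl .
\]
\end{lemma}

\begin{proof}
Let $\Phi_t(\gl):=1-k(st\gl^{-a})/k(z\gl^{-a})$. By \eqref{kup} and \eqref{klow}, $|\Phi_t(\gl)|\le C(z+st)^\gb|\gl|^{-\rho}$ for $|\arg\gl|\le\pi/2+\eps$. By \eqref{Ainv}, $\Phi_t$ is the Laplace transform of a jointly continuous function $J_t(u)=O((z+st)^\gb u^{\rho-1})$. Dividing \eqref{basic} by $k(z\gl^{-a})$ gives
\[
\int_0^\infty e^{-\gl t}\bigl(1-\Phi_t(\gl)\bigr)\psi(st^b)\dd t=\int_0^\infty e^{-\gl u}\E e^{-zS(u)}\dd u .
\]
By Fubini's theorem, uniqueness of Laplace transforms and continuity,
\[
\psi(su^b)-\int_0^uJ_t(u-t)\psi(st^b)\dd t=\E e^{-zS(u)},\qquad u>0.
\]
Take $u=1$.
\end{proof}

For $z=0$, \eqref{volt} reads $\psi=1-V\psi$, where
\begin{align}
V\phi(s)&:=\int_0^1g\bigl(st(1-t)^a\bigr)\,\phi(st^b)\,\frac{\mathrm dt}{1-t},\notag\\
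g(y)&:=\tpi\int_\cC e^\gl\bigl(k(y\gl^{-a})-1\bigr)\dd\gl=\int\frac{y^v}{\gG(av)}\,\fm(\mathrm dv).\label{g}
\end{align}
The last equality uses \eqref{km} and \eqref{Ahankel}.

\begin{proof}[Proof of Theorem \ref{Tlaw}\/{\upshape(i)}]
The function $g$ is analytic in $\cS$, and $|g(y)|\le C|y|^\gb$ there by \eqref{kup}. Suppose that $|\phi|\le M$ on the segment $(0,s]$. Since $b\gb\ge\rho$, induction and the Beta integral give
\begin{equation}\label{neumann}
|V^n\phi(s)|\le M\,(C|s|^\gb)^n/\gG(1+n\rho).
\end{equation}
Hence $\phi=1-V\phi$ has only one solution that is bounded on bounded intervals, namely $\psi=\sum_{n\ge0}(-V)^n1$. For $\Re w\ge0$, the Beta integral also gives
\begin{equation}\label{mono}
V[s^w]=\int s^{v+w}\,\frac{\gG(1+v+bw)}{\gG(1+bv+bw)}\,\fm(\mathrm dv).
\end{equation}
The quotient here is $O(1/|\gG(av)|)$ uniformly in $w$, and this bound is $|\fm|$-integrable. So we may iterate \eqref{mono}, which yields \eqref{series}.
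\end{proof}

By \eqref{neumann}, the series continues $\psi$ analytically to $\cS$, and $\psi$ is bounded on bounded subsets of $\cS$. To control large $s$ we take $z=s$ instead.

\begin{lemma}\label{Lsector}
$\psi$ is bounded in $\cS$. If $0<\kappa<\min(\gb,1/b)$, then
\begin{equation}\label{psioo}
\psi(s)=\frac{s^{-\gb}}{\gG(1-\rho)}+O\bigl(|s|^{-\gb-\kappa}\bigr),\qquad s\in\cS,\ |s|\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $r(y):=k(y)-y^\gb$. By \eqref{kup} and Cauchy's estimate, $r(y)$ and $yr'(y)$ are bounded for $|\arg y|\le\vartheta+a(\pi/2+\eps)$. For such $y$ and $0<t<1$, \eqref{klow} gives
\[
\Bigl|t^\gb-\frac{k(ty)}{k(y)}\Bigr|=\frac{|t^\gb r(y)-r(ty)|}{|k(y)|}\le C(1-t)|y|^{-\gb}.
\]
Since $\int_\cC e^\gl\dd\gl=0$, the constant 1 in the integrand of $R_s(s,t)$ can be replaced by $t^\gb$. Thus $|R_s(s,t)|\le C|s|^{-\gb}(1-t)^{-\rho}$ for $s\in\cS$. Likewise $1/k(y)=y^{-\gb}+O(|y|^{-2\gb})$, so by \eqref{psi0},
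\[
\psi_0(s)=s^{-\gb}/\gG(1-\rho)+O(|s|^{-2\gb}),\qquad s\in\cS.
\]
By analytic continuation, \eqref{volt} with $z=s$ holds in $\cS$, and therefore
\begin{equation}\label{boot}
|\psi(s)-\psi_0(s)|\le C|s|^{-\gb}\int_0^1(1-t)^{-\rho}\,|\psi(st^b)|\dd t .
\end{equation}
Let $M(x):=\sup\{|\psi(s)|:s\in\cS,\ |s|\le x\}$. For large $|s|$, \eqref{boot} gives $|\psi(s)|\le1+M(|s|)/2$, so $\psi$ is bounded. Then \eqref{boot} gives $\psi(s)=O(|s|^{-\gb})$, and in particular $\psi(s)=O(|s|^{-\kappa})$. Inserting this in \eqref{boot} and using $b\kappa<1$, we obtain \eqref{psioo}.
\end{proof}

\section{Asymptotics and series for the density}

\begin{proof}[Proof of Theorem \ref{Tdens}]
By Lemma~\ref{Lsector} and \eqref{Ainv}, $\cA$ has the density
\begin{equation}\label{finv}
f(x)=\frac1{2\pi\ii x}\int_\cC e^\gl\,\psi(\gl/x)\dd\gl .
\end{equation}
This is analytic for $|\arg x|<\vartheta-\pi/2-\eps$, and we may let $\vartheta\nearrow\Theta$ and $\eps\searrow0$. Next, \eqref{f0} follows from \eqref{psioo} and \eqref{Ahankel}.

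Now let $\gb<1$, and choose $c$ with $\max(\gb,\ga/2)<c<\nu$. In closed subsectors of $|\arg y|<\theta_0$ we have $\log k(y)=O(|y|^c)$ and $k(y)-1=\log k(y)+O(|y|^{2c})$. Hence, in $\cS$, $g(y)=O(|y|^c)$ and
\[
g(y)=\tpi\int_{(c)}\frac{\ell(v)\,y^v}{\gG(av)}\dd v+O(|y|^{2c}).
\]
Since $\psi=1-V1+V^2\psi$ and $\psi$ is bounded,
\[
\psi(s)=1-\tpi\int_{(c)}\ell(v)\frac{\gG(1+v)}{\gG(1+bv)}\,s^v\dd v+O(|s|^{2c}),\qquad s\in\cS.
\]
Insert this in \eqref{finv}. By \eqref{Ahankel} and the reflection formula,
\[
f(x)=\tpi\int_{(c)}\frac{\gG(v)\gG(1+v)\sin\pi\rho v}{\gG(1+bv)\sin\pi av}\,x^{-v-1}\dd v+O(x^{-1-2c}).
\]
The integrand decays exponentially on vertical lines. Moving the line to $\Re v=2c$, we cross only the simple pole $v=\ga$, and its contribution is \eqref{foo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpower}]
Let $y>0$ be small. Move the line in \eqref{k} to the right, through lines that keep a fixed distance from the poles of $\ell$. The integrals tend to 0, and by hypothesis the residues grow at most exponentially. Thus $\log k(y)$ is an absolutely convergent series in the powers $y^m$ and $y^{n\ga}$. Exponentiating, $k(y)=\sum_{v\in\Lambda}c_vy^v$ with $c_0=1$ and $\sum_{v>0}|c_v|r^v\le1/2$ for some $r>0$. Comparing coefficients in \eqref{fe1} and \eqref{fe2} shows that $c_v$ is given by \eqref{cv}. (For $\gb=1$ this is immediate.) If we enlarge the arc in $\cC$, \eqref{g} gives $g(y)=\sum_{v>0}c_vy^v/\gG(av)$ for all $y>0$.

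Let $e_w:=|d_w|\,\gG(1+aw)$. For $v+w=z$, log-convexity of $\gG$ gives
\[
\frac{\gG(1+v+bw)}{\gG(1+bz)}=\frac{\gG(1+bz-av)}{\gG(1+bz)}\le\frac{\gG(1+aw)}{\gG(1+az)} .
\]
So \eqref{dw} implies $e_z\le\sum_{v>0}|c_v|e_{z-v}$ for $z>0$, whence $\sum_we_wr^w\le2$. Since $x^q\le\gG(1+q)e^x$ for $x,q\ge0$,
\begin{equation}\label{growth}
\sum_{w\in\Lambda}|d_w||s|^w\le2\exp\bigl((|s|/r)^\ga\bigr).
\end{equation}
By the Beta integral and \eqref{dw}, $\phi(s):=\sum d_ws^w$ satisfies $\phi=1-V\phi$. Hence $\phi=\psi$, on $(0,\infty)$ and thus in $\cS$.

If $\ga<1$, \eqref{growth} justifies termwise integration in \eqref{finv}. For any $\ga$ and $W>0$ we have $\psi(s)-\sum_{w<W}d_ws^w=O(|s|^W)$ throughout $\cS$, because $\psi$ is bounded. Then \eqref{finv} gives the asymptotic expansion.
\end{proof}

\section{Moments}\label{Smom}

\begin{proof}[Proof of \eqref{specneg}]
Let $\gb=1$, and denote the right side of \eqref{specneg} by $F_1(z)$. All $v_j$ in \eqref{series} equal 1, and
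\[
\prod_{j=1}^n\frac{\gG(2+b(j-1))}{\gG(1+bj)}=\frac{\prod_{j=0}^{n-1}(1+bj)}{\gG(1+bn)}=\frac{F_1(n)}{n!}.
\]
Thus $\psi$ is entire and $\E\cA^n=F_1(n)$ for integers $n\ge0$. For $\Re z\ge0$ we have $|\E\cA^z|\le1+F_1(\lceil\Re z\rceil)$. By Stirling's formula, $(\E\cA^z-F_1(z))/\gG(1+(1-a)z)$ is therefore of exponential type in $\Re z\ge0$, and it is $O(e^{\pi|z|/2})$ on the imaginary axis. It vanishes at the nonnegative integers, so it vanishes identically by Carlson's theorem. By \eqref{f0}, the formula extends analytically to $\Re z>-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlaw}\/{\upshape(ii)}]
The range of finite moments follows from \eqref{f0}, \eqref{foo} and \eqref{specneg}. By Fubini's theorem,
\begin{equation}\label{mellin}
N(z)=\begin{cases}\int_0^\infty\psi(s)s^{-z-1}\dd s,&-\gb<\Re z<0,\\[2pt] \int_0^\infty(\psi(s)-1)s^{-z-1}\dd s,&0<\Re z<\nu.\end{cases}
\end{equation}
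By \eqref{km}, the identity \eqref{basic} with $\gl=1$ can be written
\[
\int_0^\infty e^{-t}\Bigl(\psi(st^b)-1+\int(st)^v\psi(st^b)\,\fm(\mathrm dv)\Bigr)\dd t=0 .
\]
As in the proof of \eqref{janson} in \cite{J}, we take Mellin transforms. Multiply by $s^{-z-1}$, where $0<\Re z<\gb/2$, and integrate over $s$. On the support of $\fm$ we have $-\gb<\Re(z-v)<0$ and $\Re(1+bz-av)>0$. So everything converges absolutely, and \eqref{mellin} gives \eqref{mom}.
\end{proof}

\section{Processes with positive jumps}\label{Spos}

In this section $\gb<1$. We complete the proof of Theorem~\ref{Tmain} by assuming that $\E\cA^z$ is of Stirling type and deriving a contradiction.

Under this assumption $N$ is of Stirling type too. Thus there are real numbers $\mu,\varkappa,\theta,\delta$ such that, in a region as in \eqref{stirling},
\begin{multline}\label{logN}
\log N(z)=\mu z\bigl(\log(z/\ii)-1\bigr)-az(\log z-1)\\
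+(\varkappa+\ii\theta)z+\delta\log z+\text{const}+o(1).
\end{multline}
Together with $N(\bar z)=\overline{N(z)}$, this gives, for fixed $\sigma\in(-\gb,\nu)$,
\begin{equation}\label{absN}
|N(\sigma+\ii t)|\asymp|t|^{\delta+(\mu-a)\sigma}e^{-(\theta-\pi a/2)|t|},\qquad t\to\pm\infty.
\end{equation}
As $\E\cA^z$ is bounded on vertical lines, $\theta-\pi a/2\ge\pi/2$. We exclude $\theta<\theta_1$ by means of the first zero of $k$, and $\theta\ge\theta_1$ by means of its first pole.

\subsection{The case $\theta<\theta_1$}
We insert \eqref{logN} into \eqref{mom}, as one does to find the exponents of a linear difference equation. Let $z=\gb/4+\ii t$ with $t\to+\infty$, and put
\[
Q(z,v):=\frac{N(z-v)\,\gG(1+bz-av)}{N(z)\,\gG(1+bz)}.
\]
Then \eqref{mom} says that
\begin{equation}\label{Qeq}
1+\int Q(z,v)\,\fm(\mathrm dv)=0.
\end{equation}
By \eqref{absN} and Stirling's formula, $|Q(z,\gb)|\asymp t^{-\mu\gb}$. The same estimates and the triangle inequality give
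\begin{equation}\label{Qbound}
|Q(z,v)|\le Ct^{-\mu\gb/2}(1+|v|)^Ce^{\theta|\Im v|},\qquad\Re v=\gb/2 .
\end{equation}
Since $\theta<\theta_1$, this bound is $|\fm|$-integrable, so \eqref{Qeq} becomes
\[
1+Q(z,\gb)+O(t^{-\mu\gb/2})=0.
\]
The first term would dominate the others if $\mu>0$, and the second if $\mu<0$. Hence $\mu=0$.

Cauchy's estimates on discs of radius proportional to $t$ allow us to differentiate \eqref{logN}:
\begin{align*}
(\log N)'(z)&=-a\log z+\varkappa+\ii\theta+\delta/z+o(1/t),\\
(\log N)''(z)&=-a/z+O(t^{-2}).
\end{align*}
The second estimate holds throughout such a disc. Moreover, for $|v|\le t^{1/4}$,
\[
\log\frac{\gG(1+bz-av)}{\gG(1+bz)}=-av\log(bz)+\frac{a^2v^2-av}{2bz}+O\Bigl(\frac{(1+|v|)^3}{t^2}\Bigr).
\]
Taylor's formula now gives, uniformly for $|v|\le t^{1/4}$,
\[
Q(z,v)=e^{\zeta v}\Bigl(1+\frac{q_1v+q_2v^2}z+o\Bigl(\frac{(1+|v|)^4}t\Bigr)\Bigr),
\]
where
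\[
\zeta:=-\varkappa-a\log b-\ii\theta,\qquad q_1:=-\delta-\frac a{2b},\qquad q_2:=-\frac a2+\frac{a^2}{2b}=-\frac a{2b}.
\]
By \eqref{Qbound}, the range $|v|>t^{1/4}$ contributes $o(1/t)$ to \eqref{Qeq}. Hence \eqref{Qeq} and \eqref{km} yield
\[
P(\zeta)+\frac{q_1P'(\zeta)+q_2P''(\zeta)}z=o(1/t).
\]
First, $P(\zeta)=0$, so $\zeta=-\ii\theta_0$ by Lemma~\ref{Lk}(ii). Second, $P''(\zeta)/P'(\zeta)=-q_1/q_2$, which is real. This contradicts Lemma~\ref{Lk}(iii).

\subsection{The case $\theta\ge\theta_1$}
Fix $\kappa$ with $0<\kappa<\min(\gb,1/b)$, and define
\begin{equation}\label{h}
H(w):=\gG(1+aw)N(w),\qquad h(s):=\tpi\int_{(-\kappa)}H(w)s^w\dd w .
\end{equation}
By \eqref{absN}, $h$ is analytic in the sector $\cS_1:=\{|\arg s|<\theta_1\}$, and $h(s)=O(|s|^{-\kappa})$ in closed subsectors. For $s>0$, \eqref{mellin} gives $h(s)=\int_0^\infty e^{-u}\psi(su^a)\dd u\ge(1-e^{-1})\psi(s)$. Thus, by \eqref{psioo},
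\begin{equation}\label{hlow}
\liminf_{s\to+\infty}s^\gb h(s)>0 .
\end{equation}
Let $\Sigma$ be the set of $r>0$ such that $h$ does not extend analytically from $\cS_1$ to a neighbourhood of $r\omega$. The next two lemmas contradict each other, and this finishes the proof of Theorem~\ref{Tmain}.

\begin{lemma}
$\Sigma$ has at most one point.
\end{lemma}

\begin{proof}
If $\theta>\theta_1$, then $\Sigma$ is empty, so let $\theta=\theta_1$. By conjugation we may consider $s$ near $r/\omega$. There the lower half of the integral in \eqref{h} converges and is analytic. For the upper half, let $w=\ii\varrho e^{-\ii\varphi}$ with $\varrho$ large and $|\varphi|$ small, and put $\varkappa':=\varkappa+a\log a$. By \eqref{logN},
\begin{multline*}
\log|H(w)s^w|=\varrho\sin\varphi\,\bigl(\mu\log\varrho-\mu+\varkappa'+\log|s|\bigr)\\
-\varrho\cos\varphi\,(\theta+\arg s-\mu\varphi)+O(\log\varrho).
\end{multline*}
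If $\mu\ne0$, choose $\varphi$ with $\mu\varphi<0$. If $\mu=0$ and $r\ne e^{-\varkappa'}$, choose $\varphi$ with $\varphi(\varkappa'+\log r)<0$. For $s\in\cS_1$ near $r/\omega$, Cauchy's theorem lets us turn the far upper part of the contour onto this ray. The new integral converges uniformly in a full neighbourhood of $r/\omega$. Hence $\Sigma\subseteq\{e^{-\varkappa'}\}$.
\end{proof}

\begin{lemma}
$\Sigma$ has at least two points.
\end{lemma}

\begin{proof}
Let $p(x):=x^{-1}(1-x)^{-a}$ in the plane cut along $(-\infty,0]$ and $[1,\infty)$. Then $|\arg p(x)|<\pi\max(1,a)$, and $p$ has the saddle point $x_*:=1/b$. Put $p_*:=p(x_*)$.

\emph{Step 1: an equation for $h$.} We claim that
\begin{equation}\label{I}
I(s):=\tpi\int_{(x_*)}k(s/x)\,h(sp(x))\,\frac{\mathrm dx}{x(1-x)}=1,\qquad s>0.
\end{equation}
Let $\fm_0$ be $\fm$ plus a unit mass at 0, and insert \eqref{km} and \eqref{h}. The resulting triple integral converges absolutely, because $\theta\ge\theta_1>\pi b$ and
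\[
\bigl|x^{-1-v-w}(1-x)^{-1-aw}\bigr|\le C|x|^{b\kappa-2}e^{\frac\pi2|\Im v|+\frac{\pi b}2|\Im w|}.
\]
By \eqref{Abeta},
\[
I(s)=\tpi\int\!\!\int_{(-\kappa)}s^{v+w}N(w)\frac{\gG(1+v+bw)}{\gG(1+v+w)}\dd w\,\fm_0(\mathrm dv).
\]
Therefore, by \eqref{km}, \eqref{mellin} and \eqref{basic},
\begin{align*}
\int_0^\infty e^{-t}I(st)\dd t&=\tpi\int\!\!\int_{(-\kappa)}s^{v+w}N(w)\,\gG(1+v+bw)\dd w\,\fm_0(\mathrm dv)\\
&=\int_0^\infty e^{-t}k(st)\psi(st^b)\dd t=1 .
\end{align*}
Uniqueness of Laplace transforms gives \eqref{I}.

\emph{Step 2: tilting the contour.} Fix $0<\eps_1<\pi\min(1,a)/b$, and let $L$ be the line $x=x_*(1+te^{-\ii\eps_1})$, $t\in\mathbb R$, oriented upwards. The integrand in \eqref{I} is analytic in the cut plane and is $O(|x|^{b\kappa-2})$ at infinity, so we may integrate over $L$ instead. On $L$ we have $-\eps_1<\arg x<\pi$ and
\[
\frac{\mathrm d}{\mathrm dt}\log p(x)=\frac{bt}{(e^{\ii\eps_1}+t)(ae^{\ii\eps_1}-t)} .
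\]
The imaginary part has the sign of $-t(2a\cos\eps_1+(a-1)t)$. Thus, on each half of $L$, $\arg p$ first decreases from 0 as $|t|$ grows, and changes direction at most once. Its limits, $\eps_1-a(\pi-\eps_1)$ and $a\eps_1-(\pi-\eps_1)$, are negative. Consequently $\arg p\le0$ on $L$, and $\arg p$ is bounded away from 0 outside any neighbourhood of $x_*$.

\emph{Step 3: crossing the pole.} For $\xi\in\cR$ with $-\theta_1-\pi\rho<\arg\xi<0$, define
\[
J(\xi):=\tpi\int_Lk(\omega\xi/x)\,h(\omega\xi p(x))\,\frac{\mathrm dx}{x(1-x)} .
\]
By Step 2, $\omega\xi p(x)$ stays in a closed subsector of $\cS_1$, locally uniformly in $\xi$. By Lemma~\ref{Lk}(ii), the only singularity of $k(\omega\xi/x)$ is a simple pole at $x=\xi$. Hence $J$ is analytic off the lower half of $L$. This half-line divides the domain of $J$ into the wedge
\[
W:=\{x_*+te^{-\ii\varphi}:t>0,\ 0<\varphi<\eps_1\}
\]
and a component containing the ray $\arg\xi=-\theta_1$. On the latter component $J\equiv1$, by \eqref{I}. Across the half-line, $J$ jumps by the residue at $x=\xi$. Since $\xi p(\xi)=(1-\xi)^{-a}$, there is a constant $C_0\ne0$ with
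\begin{equation}\label{jump}
J(\xi)=1+C_0U(\xi)\quad\text{for }\xi\in W,\qquad U(\xi):=\frac{h(\omega(1-\xi)^{-a})}{1-\xi}.
\end{equation}

Suppose now that $\xi_0>x_*$ and $\xi_0p_*\notin\Sigma$. Then the integral defining $J$ is analytic in a full neighbourhood of $\xi_0$. Indeed, $\xi_0\notin L$, so the pole is avoided. For $x$ near $x_*$ we use the extension of $h$ at $\xi_0p_*\omega$. For the other $x$, the point $\omega\xi p(x)$ stays in a closed subsector of $\cS_1$ by Step 2. By \eqref{jump}, we have shown:
\begin{equation}\label{ext}
\text{if $\xi_0>x_*$ and $\xi_0p_*\notin\Sigma$, then $U$ extends analytically to $\xi_0$.}
\end{equation}

\emph{Step 4: two singularities.} Suppose that $p_*\notin\Sigma$. By \eqref{ext}, $U$ extends to a disc about 1. The function $u\mapsto h(\omega u^{-a})$ is analytic on the sector $0<\arg u<2\ga\theta_1$ of $\cR$. It equals $uU(1-u)$ for small $u$ with $0<\arg u<\pi$, and hence for all small $u$ in the sector. Taking $\arg u=\ga\theta_1$, we find $h(s)=O(s^{-\ga})$ as $s\to+\infty$. This contradicts \eqref{hlow}, since $\gb<\ga$. Thus $p_*\in\Sigma$.

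Finally, let $\xi_1:=1-p_*^{-\ga}$. Since $p_*^{-\ga}=x_*^\ga(1-x_*)$, we have $x_*<\xi_1<1$. The map $\xi\mapsto\omega(1-\xi)^{-a}$ is conformal at $\xi_1$ and sends $\xi_1$ to $p_*\omega$, so $U$ does not extend to $\xi_1$. By \eqref{ext}, $\xi_1p_*$ is a second point of $\Sigma$.
\end{proof}

\section{Further remarks}\label{Sfurther}

\begin{remark}
If $1<\ga<2$ and $X$ has no negative jumps, then $k(y)=(1-y^\ga)/(1-y)$ is elementary and $S(1)$ has moments of Gamma type. Even then, $\cA$ does not.
\end{remark}

\begin{remark}
The computation in the case $\theta<\theta_1$ suggests that, with positive jumps, \eqref{stirling} holds for $\E\cA^z$ with a non-real $\delta$, with $\Im\delta=-a\eta/b$. This would show that the sector in Theorem~\ref{Tdens} is the largest possible. We have not proved either statement, and nothing above depends on them.
\end{remark}

\appendix
\section{Classical formulas}

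Let $\cC$ be the contour of Section~\ref{Slap}. Hankel's formula is
\begin{equation}\label{Ahankel}
\tpi\int_\cC e^\gl\gl^{-v}\dd\gl=\frac1{\gG(v)},\qquad v\in\mathbb C.
\end{equation}
If $\Phi$ is analytic with $|\Phi(\gl)|\le M|\gl|^{-q}$ for $|\arg\gl|\le\pi/2+\eps$, where $q>0$, then $\Phi$ is the Laplace transform of the continuous function
\begin{equation}\label{Ainv}
u\mapsto\frac1{2\pi\ii u}\int_\cC e^\gl\,\Phi(\gl/u)\dd\gl=O(Mu^{q-1}).
\end{equation}
For $0<c<q$ and $|\arg y|<\pi/q$,
\begin{equation}\label{Alog}
\tpi\int_{(c)}\frac{\pi y^v}{v\sin(\pi v/q)}\dd v=\log(1+y^q).
\end{equation}
For $0<c<1$ and $\Re(A+B)>1$, Cauchy's Beta integral is
\begin{equation}\label{Abeta}
\tpi\int_{(c)}x^{-A}(1-x)^{-B}\dd x=\frac{\gG(A+B-1)}{\gG(A)\gG(B)}.
\end{equation}

\end{document}
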